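\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Rc}{\mathcal R}

\begin{document}
\title{Hilbert--Samuel functions of noncommutative local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Samuel's theorem on the lengths $\ell(R/J^n)$ fails for
noncommutative noetherian local rings $(R,J)$. For a ring that is
finite over its centre the multiplicity may not exist, or may be
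transcendental, although it exists and is rational if the ring is
prime. The Hilbert series can be transcendental even for a complete
local domain of finite global dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be a left and right noetherian local ring, not necessarily
commutative, with Jacobson radical $J$. The modules $R/J^n$ have finite
length, and the {\it Hilbert series} of $R$ is
\[
  H_R(t)=\sum_{n\geq0}\ell(J^n/J^{n+1})\,t^n\in\Zb[[t]].
\]
If $\ell(R/J^n)$ has order of growth $n^d$, the {\it multiplicity} of
$R$ is
\[
  e(R)=\lim_{n\to\infty}\frac{d!\,\ell(R/J^n)}{n^d},
\]
provided that the limit exists. When $R$ is commutative, Samuel's
theorem says that $\ell(R/J^n)$ is a polynomial for high $n$, so that
$H_R(t)$ is rational and $e(R)$ is an integer. We ask whether $H_R(t)$
is rational in general.

This is the local form of a well-known open problem, whether every
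noetherian connected graded algebra has a rational Hilbert series.
Indeed, if such an algebra is generated in degree one, its completion is
a noetherian local ring with the same series. The graded problem has a
positive answer for algebras satisfying a polynomial identity (PI), by
Lorenz \cite{lorenz}, and for algebras of finite global dimension.
Stephenson and Zhang \cite{stephenson-zhang} proved that the growth is
always subexponential. Without a grading less is known. Stafford and
Zhang \cite{stafford-zhang} found affine noetherian PI algebras with no
finite-dimensional filtration whose associated graded ring is
noetherian. This obstructs the usual proof of rationality, but does not
decide its conclusion. Irrational Hilbert series do occur for graded PI
algebras \cite{bbl}, but by Lorenz's theorem only for non-noetherian
ones.

We answer the local question in the negative, in both of the classes
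where the graded answer was just said to be positive. In the PI case
the failure is visible already in the leading term.

\begin{maintheorem}
There exist complete noetherian local $k$-algebras $R$ with $R/J=k$ of
each of the following kinds.
\begin{enumerate}
\item For any field $k$ of positive characteristic: $R$ is a finite
  module over the central subring $k[[x,y]]$, and $\ell(R/J^n)/n^2$ has
  no limit {\rm(Theorem~\ref{no-limit})}.
\item For any algebraically closed field $k$: $R$ is a finite module
  over a central noetherian subring of dimension $4$, and $e(R)$ exists
  and is transcendental {\rm(Theorem~\ref{transc})}.
\item For any field $k$ of characteristic $0$: $R$ is a domain of
  finite global dimension, and $H_R(t)$ is transcendental over $\Qb(t)$
  {\rm(Theorem~\ref{regular})}.
\end{enumerate}
The series $H_R(t)$ is transcendental in {\rm(1)} and {\rm(2)} as well.
\end{maintheorem}

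The rings in (1) and (2) are not prime, and this cannot be avoided. For
a prime ring that is finite over a central noetherian local subring we
prove that the multiplicity exists and is rational
(Theorem~\ref{prime}). We know of no earlier noetherian local ring with
an irrational Hilbert series. The graded problem itself is not settled
here.

All three examples rest on one observation. Let $C$ be the commutative
base ring, $B$ a finite commutative $C$-algebra with radical $\nf$, and
$\tau:B\to C$ a $C$-linear map. If $(b,b')\mapsto\tau(bb')$ is part of
the multiplication of $R$, then the ideals $\tau(\nf^n)$ occur as
summands of the powers of $J$. The filtration $\nf^n$ is as regular as
one can wish, but its image under a merely linear map is not.

In Section~\ref{sec-local} we treat prime rings, and then use this
observation to realize sums of filtrations of $C$ inside radical
filtrations (Proposition~\ref{realize}). In Section~\ref{sec-mult} this
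is combined with two known sources of irregularity in commutative
algebra. One is the behaviour of the ideals $(x^n,y^n,(x+y)^n)$ in
characteristic $p$, studied by Han and Monsky \cite{han-monsky}. The
other is the round ample cone of an abelian surface, which was used by
Cutkosky \cite{cutkosky} and by Cutkosky and Srinivas
\cite{cutkosky-srinivas} to get irrational asymptotics, and by K\"uronya,
Lozovanu and Maclean \cite{klm} to get transcendental volumes. In
Section~\ref{sec-regular} the pairing $\tau(bb')$ becomes a Lie bracket,
and we encode Diophantine equations in the Hilbert series of completed
enveloping algebras. For non-noetherian graded algebras, such encodings
go back to Anick \cite{anick} and to Belov, Borisenko and Latyshev
\cite{bbl}.

\section{Local rings and radical filtrations}\label{sec-local}
Throughout this section $(C,\mf,k)$ is a commutative noetherian local
ring of dimension $d\geq1$, and $\ell$ denotes length over $C$. If $R$
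is a local $C$-algebra with $R/J=k$, this agrees with the length over
$R$ on either side.

\subsection{Hilbert series and multiplicities}
Let $R$ be a ring that contains $C$ in its centre and is a finite
$C$-module. Then $R$ is noetherian, and its Jacobson radical satisfies
$J^s\subset\mf R\subset J$ for some $s$. Hence $\ell(R/J^n)$ lies
between two positive multiples of $n^d$, and $R$ is $J$-adically
complete if $C$ is complete.

\begin{lemma}\label{fatou}
Let $(a_n)$ be a non-decreasing sequence of integers with $a_n=O(n^d)$.
If $\sum a_nt^n$ is algebraic over $\Qb(t)$, then
$a_n=cn^d+O(n^{d-1})$ for some $c\in\Qb$.
\end{lemma}
\begin{proof}
By Fatou's theorem \cite{fatou}, an algebraic power series with integer
coefficients that converges in the open unit disc has the form
$f(t)/(1-t^a)^b$ with $f\in\Zb[t]$. So on each residue class modulo $a$
the sequence is eventually a polynomial with rational coefficients, of
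degree at most $d$. Since $a_n\leq a_{n+1}$, all these polynomials have
the same coefficient of $n^d$.
\end{proof}

Thus, if $e(R)$ does not exist or is irrational, then $H_R(t)$ is
transcendental.

\subsection{Prime rings}
\begin{theorem}\label{prime}
Let $R$ be a prime ring that contains $C$ in its centre and is a finite
$C$-module. Then $\ell(R/J^n)=cn^d+O(n^{d-1})$ for a positive rational
number $c$.
\end{theorem}

We use two standard results on PI rings
\cite[\S13.8, \S13.9]{mcconnell-robson}. Shirshov's theorem says that a
finitely generated PI algebra over a commutative ring is a finite
module if all words in the generators, up to a length depending only on
the identity, are integral. The theorem of Razmyslov and Schelter
concerns the trace ring of a prime PI ring, which is obtained by
adjoining, inside the central simple ring of fractions, the
coefficients of the characteristic polynomials of all its elements. It
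says that the ring contains a non-zero ideal of its trace ring.

\begin{proof}
The ring $C$ is a domain, and $Q=R\otimes_C\operatorname{Frac}C$ is
simple. Put $J^n=R$ for $n\leq0$ and
\[
  \Rc=\bigoplus_{n\in\Zb}J^nt^n\subset Q[t,t^{-1}].
\]
This is a prime PI ring, generated over $C[t^{-1}]$ by finitely many
elements of degrees $0$ and $1$. The characteristic polynomial of a
word in these generators has homogeneous coefficients of non-negative
degree. Let $T$ be generated over $C[t^{-1}]$ by these coefficients,
for the finitely many words in Shirshov's theorem. Then
$\Rc'=T\Rc=\bigoplus R'_nt^n$ is a finite graded $T$-module, and
$J^n\subset R'_n\subset R'_{n-1}\subset Q$.

The ideal $\{a\in\Rc\mid a\Rc'\subset\Rc\}$ is graded, and it is
non-zero because $\Rc'$ lies in the trace ring. Multiplying a non-zero
homogeneous element by a power of $t^{-1}$, or of $xt$ with
$0\neq x\in\mf$, we see that its part of degree $0$ is a non-zero ideal
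of $R$. Since $Q$ is simple, this ideal contains a non-zero $z\in\mf$.
Thus
\begin{equation}\label{conductor}
  zR'_n\subset J^n\subset R'_n\quad\text{for all }n .
\end{equation}
In particular all $R'_n$, and also $T_0\subset R_0'$, are finite
$C$-modules.

Since $\mf R'_n\subset R'_{n+1}$, the module
$\Rc'/t^{-1}\Rc'=\bigoplus R'_n/R'_{n+1}$ is finite over
$T/(\mf,t^{-1})$. The latter is a finitely generated $\Nb$-graded
$k$-algebra whose degree $0$ part has finite dimension. The
Hilbert--Serre theorem and Lemma~\ref{fatou} give
$\ell(R'_0/R'_n)=cn^d+O(n^{d-1})$ with $c\in\Qb$.

It remains to compare the two sides of the map $R/J^n\to R'_0/R'_n$. By
\eqref{conductor} its cokernel is a quotient of $R'_0/(z,\mf^n)R'_0$.
Its kernel is contained in the kernel of multiplication by $z$ on
$R/J^n$, which has length $\ell(R/(J^n+zR))\leq\ell(R/(z,\mf^n)R)$.
Both lengths are $O(n^{d-1})$, since $\dim C/(z)=d-1$. Finally $c>0$,
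because $\ell(R/J^n)$ has order $n^d$.
\end{proof}

\subsection{Sums of filtrations}
Fix an integer $N\geq1$. For an ideal $I\subset\mf$ we put
\[
  F^n(I)=\sum_{a+Nb\geq n}\mf^aI^b,
\]
so that the elements of $I$ are given weight $N$.

\begin{proposition}\label{realize}
Let $I_1,\dots,I_r\subset\mf$ be ideals, $r\geq1$. There exists a local
ring $R$ with $R/J=k$, which contains $C$ in its centre and is a finite
$C$-module, such that for high $n$
\[
  \ell(R/J^{n+2})=\phi(n)+
  \ell\Big(\frac{C}{F^n(I_1)+\dots+F^n(I_r)}\Big),
\]
where $\phi$ is a polynomial of degree at most $d$ with rational
coefficients.
\end{proposition}
\begin{proof}
For an ideal $I=(g_1,\dots,g_s)\subset\mf$ let
\[
  B_I=C[y_1,\dots,y_s]/(y_1^N-g_1,\dots,y_s^N-g_s).
\]
This is a local ring with maximal ideal $\nf_I=(\mf,y_1,\dots,y_s)$ and
residue field $k$. It is free over $C$ on the monomials $y^\beta$ with
all $\beta_j<N$. Let $\tau_I:B_I\to C$ be the coefficient of $1$. Then
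$\tau_I(y^{N\alpha})=g^\alpha$, and $\tau_I$ kills all other monomials
in the $y_j$. Hence $\tau_I(\nf_I^n)=F^n(I)$. Put $B=\prod B_{I_i}$ and
$\nf=\prod\nf_{I_i}$, and let $\tau:B\to C$ be the sum of the
$\tau_{I_i}$. Then $\tau$ is surjective and
$\tau(\nf^n)=\sum_iF^n(I_i)$.

Let $R$ be the set of matrices
\[
  \begin{pmatrix}c&b&c'\\0&\beta&b'\\0&0&c\end{pmatrix},
  \qquad c,c'\in C,\quad b,b',\beta\in B,\quad \beta\equiv c\bmod\nf .
\]
They are multiplied as usual, except that the product of an entry $b$
in position $(1,2)$ and an entry $b'$ in position $(2,3)$ is
$\tau(bb')$. This pairing is $C$-bilinear and $B$-balanced, so $R$ is
an associative $C$-algebra. A matrix with $c\notin\mf$ is invertible in
$R$. Thus $R$ is local, and $J$ is given by the conditions $c\in\mf$,
$\beta\in\nf$.

Write $\nf^j=B$ for $j\leq0$. We claim that $J^n$, $n\geq1$, is given
by the conditions
\[
  c\in\mf^n,\qquad \beta\in\nf^n,\qquad b,b'\in\nf^{n-1},\qquad
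  c'\in\tau(\nf^{n-2}).
\]
This is true for $n=1$. If it holds for $n$, then both $J^n$ and $J$
are the direct sums of their five components, so $J^nJ$ can be computed
componentwise. Its diagonal components are $\mf^{n+1}$ and $\nf^{n+1}$.
As $\mf B\subset\nf$ and $\mf^n=\tau(\mf^nB)$, the other three are
\begin{gather*}
  \mf^nB+\nf^{n-1}\nf=\nf^n,\qquad \nf^nB+\nf^{n-1}\mf=\nf^n,\\
  \mf^n+\tau(\nf^{n-1}B)+\tau(\nf^{n-2})\mf=\tau(\nf^{n-1}).
\end{gather*}
This proves the claim, and therefore
\[
  \ell(R/J^n)=\ell(C/\mf^n)+\ell(\nf/\nf^n)+2\ell(B/\nf^{n-1})
  +\ell(C/\tau(\nf^{n-2})).
\]
By Samuel's theorem for $C$ and the $B_{I_i}$, the first three terms
are polynomials of degree at most $d$ for high $n$.
\end{proof}

\section{Multiplicities}\label{sec-mult}
\subsection{Positive characteristic}
\begin{theorem}\label{no-limit}
Let $k$ be a field of characteristic $p>0$. There exists a local ring
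$R$ with $R/J=k$, finite over the central subring $k[[x,y]]$, such that
\[
  \liminf_{n\to\infty}\frac{\ell(R/J^n)}{n^2}<
  \limsup_{n\to\infty}\frac{\ell(R/J^n)}{n^2}.
\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{realize} to $C=k[[x,y]]$, $N=40$, and the ideals
$(x)$, $(y)$, $(x+y)$. Let $E_n$ be the sum of the three ideals
$F^n(I_i)$. It suffices to show that $\lambda_n=\ell(C/E_n)/n^2$ has no
limit. Let $q$ run through the powers of $p$.

First take $n=42q$. If $a+40b\geq n$, then $b\geq q$ or $a\geq2q$.
Since $(x+y)^q=x^q+y^q$ and $\mf^{2q}\subset(x^q,y^q)$, we get
$E_n\subset(x^q,y^q)$. Hence $\lambda_n\geq1/42^2=1/1764$.

Next take $n=40cq$, where $c=2$ if $p\neq2$ and $c=3$ if $p=2$. Then
$(x+y)^c\notin(x^c,y^c)$, so the ideal $(x^c,y^c,(x+y)^c)$ has colength
at most $c^2-1$. The ideal $E_n$ contains $(x^q)^c$, $(y^q)^c$ and
$(x^q+y^q)^c$, and $C$ is free of rank $q^2$ over $k[[x^q,y^q]]$.
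Therefore
\[
  \lambda_n\leq\frac{(c^2-1)q^2}{(40cq)^2}\leq\frac1{1800}. \qedhere
\]
\end{proof}

\subsection{Abelian surfaces}
\begin{theorem}\label{transc}
Let $k$ be an algebraically closed field. There exists a local
$k$-algebra $R$ with $R/J=k$, finite over a central complete noetherian
local subring of dimension $4$, such that $e(R)$ exists and
\[
  e(R)=c_0+c_1\log2,\qquad c_0,c_1\in\Qb,\quad c_1>0 .
\]
In particular $e(R)$ is transcendental.
\end{theorem}

Let $E$ be an elliptic curve over $k$ and $X=E\times E$. Let $E_1,E_2$
be fibres of the two projections and $\Delta$ the diagonal. These
curves have self-intersection $0$, and any two of them have
intersection number $1$. We denote the divisor
\[
  L=(\xi+\eta-\zeta)E_1+(\xi-\eta-\zeta)E_2+\zeta\Delta
\]
by $(\xi,\eta,\zeta)$, and let $H$ be the ample divisor $E_1+E_2$. Then
$L^2/2=\xi^2-\eta^2-\zeta^2$ and $L\cdot H=2\xi$. On an abelian surface
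effective divisors are nef, $L$ is ample if and only if $L^2>0$ and
$L\cdot H>0$, and in that case $h^0(L)=L^2/2$
\cite[\S1.5]{lazarsfeld}, \cite[\S16]{mumford}. Define a continuous
function on $\mathbf R^3$ by
\[
  v(\xi,\eta,\zeta)=
  \begin{cases}
    \xi^2-\eta^2-\zeta^2&\text{if }\xi>\sqrt{\eta^2+\zeta^2},\\
    0&\text{otherwise.}
  \end{cases}
\]
For integral $L$ we then have
\begin{equation}\label{h0}
  h^0(L)=v(L)+O(|\xi|+1).
\end{equation}
Indeed, $h^0(L)=v(L)$ unless $L$ is nef with $L^2=0$, and in that case
$h^0(L)\leq h^0(L+H)=2\xi+1$.

\begin{lemma}\label{surj}
There is an integer $m_0$ such that the multiplication map
$H^0(L)\otimes H^0(M)\to H^0(L+M)$ is surjective whenever $L-m_0H$ and
$M-m_0H$ are nef.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the ideal sheaf of the diagonal of $X\times X$. By
Fujita's vanishing theorem \cite[Th.~1.4.35, Rem.~1.4.36]{lazarsfeld}
there is an $m_0$ such that the higher cohomology of
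$\mathcal I\otimes\mathcal O(m_0H)^{\boxtimes2}\otimes\mathcal N$
vanishes for every nef line bundle $\mathcal N$. Hence
$H^1(X\times X,\mathcal I\otimes(\mathcal O(L)\boxtimes\mathcal O(M)))=0$,
which gives the surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transc}]
For a positive multiple $\mu$ of $10$ put
\[
  L_\pm=\mu\,(5,\pm\tfrac65,1),\qquad D=\mu\,(\tfrac52,0,-\tfrac12).
\]
These divisors are ample, and so are
$L_\pm-D=\mu\,(\frac52,\pm\frac65,\frac32)$. Take $\mu$ so large that
$D$ is very ample and that $L_\pm-m_0H$ and $L_\pm-D-m_0H$ are nef.
Choose $D_1,D_2\in|D|$ with no common component. Write
$L_{ab}=aL_++bL_-$ and
\[
  A=\bigoplus_{a,b\geq0}H^0(X,L_{ab}).
\]
By Lemma~\ref{surj} the ring $A$ is generated in the bidegrees $(1,0)$
and $(0,1)$. Its Hilbert polynomial for the total degree is cubic, so
$\dim A=4$. Let $C$ be the completion of $A$ at its irrelevant maximal
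ideal. Let $I_i$ be generated by the sections of $L_+$ and of $L_-$
that vanish along $D_i$. We apply Proposition~\ref{realize} to
$I_1,I_2$ with $N=2$. The ideals $F^n(I_i)$ are generated by
bihomogeneous elements and contain $\mf^n$, so we can compute in $A$.

Fix a bidegree $(a,b)$ and put $s=a+b$. By Lemma~\ref{surj}, the
component of $\mf^cI_i^j$ in this bidegree is $H^0(L_{ab}-jD_i)$ if
$c+j\leq s$, and it is zero otherwise. There is a $c\geq0$ with
$c+2j\geq n$ and $c+j\leq s$ precisely when $n-s\leq j\leq s$. Hence
the component of $F^n(I_i)$ is zero if $s<n/2$, is all of $H^0(L_{ab})$
if $s\geq n$, and is
\[
  H^0(L_{ab}-(n-s)D_i)\quad\text{if }n/2\leq s<n .
\]
As $D_1$ and $D_2$ have no common component, the two last spaces
($i=1,2$) intersect in $H^0(L_{ab}-(n-s)(D_1+D_2))$. So the colength of
$F^n(I_1)+F^n(I_2)$ is
\[
  \sum_{s<n}h^0(L_{ab})
  -2\!\!\sum_{n/2\leq s<n}\!\!h^0(L_{ab}-(n-s)D)
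  +\!\!\sum_{n/2\leq s<n}\!\!h^0(L_{ab}-2(n-s)D),
\]
where the sums run over pairs $(a,b)$.

By \eqref{h0}, each sum divided by $n^4$ converges to the corresponding
integral of $v$. The non-zero divisors in the first two sums are ample.
Their limits are therefore integrals of rational polynomials over
rational polygons, and so are rational. The third limit is
\[
  \Lambda=\iint v\big(aL_++bL_--2(1-a-b)D\big)\,da\,db,
\]
taken over $a,b\geq0$, $\frac12\leq a+b\leq1$. The argument of $v$ is
$\mu\,(\xi,\eta,1)$, where $\xi=10(a+b)-5$ and $\eta=\frac65(a-b)$.
This substitution has Jacobian $24$ in absolute value, so
\[
  \Lambda=\frac{\mu^2}{24}\int_1^5\!\int_{|\eta|\leq\rho(\xi)}
  (\xi^2-\eta^2-1)\,d\eta\,d\xi,\qquad
  \rho(\xi)=\min\Big(\sqrt{\xi^2-1},\ \tfrac3{25}(\xi+5)\Big).
\]
The minimum is given by the first term for $\xi\leq\frac54$ and by the
second for $\xi\geq\frac54$. The part $\xi\geq\frac54$ of the double
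integral is thus rational. With $\xi=\cosh\theta$, the remaining part is
\[
  \frac43\int_1^{5/4}(\xi^2-1)^{3/2}d\xi
  =\frac43\Big[\frac{\sinh4\theta}{32}-\frac{\sinh2\theta}4
  +\frac{3\theta}8\Big]_0^{\log2}\in\Qb+\tfrac12\log2 .
\]
Proposition~\ref{realize} now shows that $e(R)$ exists and belongs to
$\Qb+\frac12\mu^2\log2$. The number $\log2$ is transcendental by
Lindemann's theorem.
\end{proof}

\section{Local domains of finite global dimension}\label{sec-regular}
In this section $k$ is a field of characteristic $0$.

\begin{theorem}\label{regular}
There exist complete noetherian local $k$-algebras $R$ and $R'$ with
residue field $k$, both domains of finite global dimension, such that
\[
  H_R(t)-H_{R'}(t)=\frac{t^7}{1-t}\sum_{b\geq0}t^{2b^2+2b}.
\]
At least one of the two Hilbert series is transcendental over $\Qb(t)$.
\end{theorem}

\subsection{Completed enveloping algebras}
Fix integers $r\geq1$ and $e\geq2$, and let $P\in\Zb[a_1,\dots,a_r]$
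have degree less than $e$ in each variable. We assume that the set
$Z=\{\gamma\in\Nb^r\mid P(\gamma)=0\}$ satisfies:
\begin{itemize}
\item[(Z)] $\gamma_1\geq e$ for all $\gamma\in Z$, and no two points of
  $Z$ differ only in the first coordinate.
\end{itemize}
The constant polynomial $P=1$ is allowed. We now let
$C=k[x_1,\dots,x_r]$ and $\mf=(x_1,\dots,x_r)$, and put
\[
  B=C[y_1,\dots,y_r]/\big((y_1^2-x_1)^e,\dots,(y_r^2-x_r)^e\big),\qquad
  \nf=(\mf,y_1,\dots,y_r)\subset B .
\]
Define a $C$-linear map $\tau:C[y_1,\dots,y_r]\to C$ by
\[
  \tau(y^{2\alpha})=P(\alpha)x^\alpha,\qquad
  \tau(y^\beta)=0\quad\text{if }\beta\notin2\Nb^r .
\]
The $e$th difference of $P$ in each variable is zero, so $\tau$ factors
through $B$. It is surjective, as $P(0)\neq0$.

Consider the Lie algebra over $C$
\[
  \g=CY_1\oplus\dots\oplus CY_r\oplus Bu\oplus Bv\oplus Cw,
\]
whose only non-zero brackets, up to antisymmetry, are
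\[
  [Y_i,bu]=y_ib\,u,\qquad [Y_i,bv]=-y_ib\,v,\qquad
  [bu,b'v]=\tau(bb')\,w .
\]
The Jacobi identity holds since the $Y_i$ act as commuting derivations
of the two-step nilpotent Lie algebra $Bu\oplus Bv\oplus Cw$. The
$C$-module $\g$ is free of finite rank. Let $U$ be the enveloping
algebra and $S$ the symmetric algebra of $\g$ over $C$. Then $S$ is a
polynomial ring over $k$ in finitely many variables, and it is the
associated graded ring of $U$ for the Poincar\'e--Birkhoff--Witt
filtration. Hence $U$ is a noetherian domain of finite global dimension
\cite[\S1.6, \S7.6]{mcconnell-robson}.

Give $y_i,Y_i,u,v$ degree $1$ and $x_i,w$ degree $2$. This makes $U$ a
connected graded $k$-algebra, whose augmentation ideal $U_+$ is
generated by $\mf$ and $\g$. We define
\[
  R_P=\prod_{n\geq0}U_n .
\]

\begin{lemma}\label{completion}
The ring $R_P$ is a complete noetherian local domain of finite global
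dimension, and $R_P/J^n=U/U_+^n$ for all $n$.
\end{lemma}
\begin{proof}
Clearly $R_P$ is local with $J=\prod_{n\geq1}U_n$. It is complete for
the filtration by degree, with associated graded ring $U$. The
properties of being noetherian, a domain, and of finite global
dimension pass from the associated graded ring to a complete filtered
ring \cite[Ch.~I, II]{li-vo}. The right ideal $U_+^n$ has finitely many
homogeneous generators, so $U_+^nR_P$ is the product of the homogeneous
components of $U_+^n$. In particular $J=U_+R_P$, and symmetrically
$J=R_PU_+$. Hence $J^n=U_+^nR_P$. Finally
$U_{\geq cn}\subset U_+^n\subset U_{\geq n}$, where $c$ bounds the
degrees of a set of generators of $U$. This gives both the last
assertion and the $J$-adic completeness.
\end{proof}

We assign weights to the following elements of $S$:
\begin{equation}\label{weights}
\begin{array}{c|c|c}
  x_i,\ Y_i & y^\beta u,\ y^\beta v\quad(\beta\in\Nb^r)
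  & x^\alpha w\quad(\alpha\in\Nb^r\setminus Z)\\ \hline
  1 & |\beta|+1 & 2|\alpha|+2
\end{array}
\end{equation}
Let $F_P^n\subset S$ be the $k$-span of all products of these elements
in which the weights of the factors add up to at least $n$.

\begin{lemma}\label{symm}
The symmetrization map $S\to U$ takes $F^n_P$ onto $U_+^n$. Hence
$H_{R_P}(t)=\sum_n\dim_k(F_P^n/F_P^{n+1})t^n$.
\end{lemma}
\begin{proof}
Write $\nf^j=B$ for $j\leq0$, and for $n\geq1$ put
\[
  \g_n=\bigoplus_i\mf^{n-1}Y_i\oplus\nf^{n-1}u\oplus\nf^{n-1}v
  \oplus\tau(\nf^{n-2})w .
\]
Then $\g_1=\g$, $\mf\g_n\subset\g_{n+1}$ and
$[\g_m,\g_n]\subset\g_{m+n}$. Moreover $\g_n\subset U_+^n$. Indeed,
$y^\beta u$ and $\pm y^\beta v$ arise from $u$ and $v$ by $|\beta|$
brackets with the $Y_i$, and $\tau(b)w=[bu,v]$. The ideal $\tau(\nf^j)$
is spanned by the monomials $x^{\kappa+\alpha}$ with $\alpha\notin Z$
and $|\kappa|+2|\alpha|\geq j$. It follows that
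\[
  F^n_P=\sum_{a+n_1+\dots+n_j\geq n}\mf^a\g_{n_1}\cdots\g_{n_j}
  \quad\text{in }S,
\]
while $U_+^n$ is given by the same formula in $U$.

Symmetrization is a $C$-linear bijection, and it maps the first sum
into the second. Conversely, an element of $\g_{n_1}\cdots\g_{n_j}$ in
$U$ differs from a symmetrized one by a sum of products of $j-1$
factors, obtained by replacing two factors with their bracket. This
does not lower the sum of the indices, so surjectivity follows by
induction on $j$.
\end{proof}

\subsection{Diophantine sets}
\begin{proposition}\label{dioph}
Let $P$ satisfy {\rm(Z)}, and let $R_1$ be the ring attached to the
polynomial $1$, with the same $r$ and $e$. Then
\[
  H_{R_P}(t)-H_{R_1}(t)=\frac1{(1-t)^{r-1}}\sum_{\gamma\in Z}t^{2|\gamma|+1}.
\]
\end{proposition}
\begin{proof}
The ring $S$ does not depend on $P$. It is the direct sum of the
subspaces $S_{i,j}$ of degree $i$ in $Bu\oplus Bv$ and degree $j$ in
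$w$, and the filtrations $F_P^n\subset F_1^n$ respect this
decomposition. They differ only in that $F^n_1$ admits the further
factors $x^\gamma w$, $\gamma\in Z$, with weight $2|\gamma|+2$. In
particular they agree on $S_{i,0}$. Put $\epsilon=(1,0,\dots,0)$. By
(Z), the points $0$ and $\epsilon$, as well as $\gamma-l\epsilon$ for
$\gamma\in Z$ and $1\leq l\leq e$, belong to $\Nb^r\setminus Z$.

Assume that $i\geq1$. A product in $S_{i,j}$ then has a factor
$y^\beta u$ or $y^\beta v$, say the first. For $\gamma\in Z$ the
relation $(x_1-y_1^2)^e=0$ in $B$ gives
\[
  (x^\gamma w)(y^\beta u)=-\sum_{l=1}^e(-1)^l\binom el
  (x^{\gamma-l\epsilon}w)(y^{\beta+2l\epsilon}u),
\]
and all these products have the same weight. So the factors
$x^\gamma w$ with $\gamma\in Z$ can be removed one at a time, and the
two filtrations agree on $S_{i,j}$.

Assume that $i=0$ and $j\geq2$. In a product that contributes to
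$F_1^n$, the factors involving $w$ multiply to some $x^\gamma w^j$ and
have total weight $2|\gamma|+2j$. We rewrite this part as
$(x^\gamma w)w^{j-1}$ if $\gamma\notin Z$, and as
$(x^{\gamma-\epsilon}w)(x^\epsilon w)w^{j-2}$ if $\gamma\in Z$. The
weight is unchanged, so again the filtrations agree.

There remains $S_{0,1}$, which has the basis $x^\gamma Y^\kappa w$,
$\gamma,\kappa\in\Nb^r$. Both filtrations are spanned by subsets of
this basis. For $F_1$, the highest weight of a factorization of
$x^\gamma Y^\kappa w$ is $2|\gamma|+|\kappa|+2$. The same holds for
$F_P$ if $\gamma\notin Z$. If $\gamma\in Z$, a factorization into
elements of \eqref{weights} must have at least one separate factor
$x_l$. The highest weight is then $2|\gamma|+|\kappa|+1$, attained by
$x_1Y^\kappa(x^{\gamma-\epsilon}w)$. By Lemma~\ref{symm},
\[
  H_{R_P}(t)-H_{R_1}(t)=\sum_{\gamma\in Z}\sum_{\kappa\in\Nb^r}
  t^{2|\gamma|+|\kappa|+1}(1-t),
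\]
which is the asserted formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
Take $r=2$, $e=3$ and $P=a_1-a_2^2-3$. Then
$Z=\{(b^2+3,b)\mid b\geq0\}$ satisfies (Z). By Lemma~\ref{completion}
and Proposition~\ref{dioph}, the rings $R=R_P$ and $R'=R_1$ have the
stated properties and satisfy the stated formula. The coefficients of
$\sum t^{2b^2+2b}$ lie in $\{0,1\}$ and are not eventually periodic. So
this series is not rational, and by Fatou's theorem it is
transcendental. Hence $H_R(t)$ and $H_{R'}(t)$ cannot both be
algebraic.
\end{proof}

\begin{remark}
Given $G\in\Zb[a_2,\dots,a_r]$, choose $e>\max(2,2\deg G)$ and put
$P=(a_1-e)^2+G^2$. Then (Z) holds, and $H_{R_P}=H_{R_1}$ if and only if
$G$ has no zero in $\Nb^{r-1}$. By the unsolvability of Hilbert's tenth
problem \cite{matiyasevich}, no algorithm decides whether two of the
rings $R_P$ have the same Hilbert series.
\end{remark}

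\begin{question}
Does $e(R)$ always exist when $R$ is finite over a central noetherian
local subring whose residue field has characteristic $0$?
\end{question}

\end{document}
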